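\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oG}{\overline G}
\newcommand{\mm}{\mathfrak m}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Double points and trivial monodromy]{Double points and trivial monodromy for arrangements of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S22; 32S55; 55N25}

\begin{abstract}
Let $\A$ be an arrangement of lines in $\C^2$ and $\Gamma$ its graph of double points. Salvetti and Serventi conjectured that $\A$ has trivial monodromy when $\Gamma$ is connected, and proved this under additional hypotheses. We obtain all their cases, over $\Z$, from one remark: in a suitable quotient of the fundamental group, commutation of meridians is transitive.

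We then use the same remark in a short proof of the conjecture with no additional hypothesis. The version for the Milnor fibre is a recent theorem of Xie, Yu and Zheng. Our argument gives the stronger affine version, and needs neither the Bogomolov--Miyaoka--Yau inequality nor the modular bounds for twisted Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{\ell_1,\dots,\ell_n\}$ be a set of affine lines in $\C^2$ and let $M$ be the complement of their union. Consider on $M$ the local system $\Q[t^{\pm1}]$ in which a loop around any line acts as $t$. One calls $\A$ \emph{a-monodromic} if $t$ acts as the identity on $H_1(M;\Q[t^{\pm1}])$. In that case the monodromy is trivial on $H_1(F;\Q)$, where $F$ is the Milnor fibre of the cone over $\A$, and $b_1(F)=n$. The converse fails \cite[\S6]{SS}.

Join two lines by an edge when they meet in a point of $\C^2$ which lies on no third line, and call $\Gamma$ the resulting graph. Salvetti and Serventi \cite{SS} proposed the following.

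\medskip
\noindent\textbf{Conjecture.} \emph{If $\Gamma$ is connected, then $\A$ is a-monodromic.}
\medskip

\noindent This is their Conjecture 1; its consequence for $F$ is their Conjecture 2. Their main results establish it for real arrangements which are \emph{good}, \emph{conjugate-free}, or a mixture of the two, and for arrangements with an \emph{admissible} graph. The real cases are computed from the complex of \cite{GS}, and the last case uses Fox calculus and Blanchfield's theorem. Further cases are treated by Resteghini and Salvetti \cite{RS} and, as reported in \cite{XYZ}, by Elduque, Herrad\'on Cueto and Maxim.

Bailet \cite{B} had introduced $\Gamma$ independently, and had excluded eigenvalues of prime power order on $H_1(F)$ by means of the modular bound of Papadima and Suciu \cite{PS}. Recently Xie, Yu and Zheng \cite{XYZ} proved Conjecture 2 by excluding all orders $\geq6$. They construct an equivariant normal crossing compactification of $F$, study the holomorphic forms on it, and apply Hirzebruch's inequality, a consequence of the Bogomolov--Miyaoka--Yau inequality. The remaining orders are handled by Bailet's method.

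In section 3 we prove the theorems of Salvetti and Serventi all together, with integer coefficients (thm.~\ref{teo:cases}). The proof consists of a three-line lemma on groups and of the relation given by a real double point. No chain complex or free calculus is involved.

In section 4 we prove the conjecture itself, for all complex arrangements (thm.~\ref{teo:main}). The lemma on groups takes the place of the modular bound. One finite covering, made from an affine action on a finite field, takes the place of the compactification of $F$ and its forms. A direct estimate on unit vectors takes the place of Hirzebruch's inequality. From algebraic geometry we quote only the Riemann existence theorem, the existence of resolutions of surfaces, and the Hodge index theorem.

Several ideas in section 4 come from earlier work. The division at order six, and the use of a divisor of positive square supported on the lines, are due to \cite{XYZ}. Applying the index theorem on a finite covering is the method of Nori \cite{N}. The estimate on unit vectors is the argument by which de Borbon and Panov \cite{dBP} prove inequalities of Hirzebruch type; it rests on the isotropic position of Barthe and Forster \cite{Ba,Fo}. We give full proofs of what we use from these sources.

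\section{Recalls on the twisted homology}

Put $G=\pi_1(M)$. A \emph{meridian} is an elementary loop around a line. We use three standard facts (see \cite[Ch.~4]{D}).
\begin{itemize}
\item The meridians of one line are conjugate, and $H_1(M;\Z)=\Z^n$, with one basis element for each line.
\item If a line $L$ meets $\bigcup\ell_i$ in $n$ distinct points, then $\pi_1(L\cap M)\to G$ is onto (Zariski). So $G$ is generated by meridians $\beta_1,\dots,\beta_n$, one for each line.
\item The complement of $m$ concurrent lines in a ball around their common point has a central loop, an orbit of scalar rotation, which winds once around each line. For $m=2$ its fundamental group is $\Z^2$.
\end{itemize}

The \emph{length} $\psi:G\to\Z$ sends every meridian to $1$. Following \cite{SS}, put
$$K=\ker\psi,\qquad \oG=G/[K,K],\qquad H=[G,G]/[K,K].$$
Let $R=\Z[t^{\pm1}]$ and $W=K/[K,K]$. Then $W$ is the first homology of the infinite cyclic covering of $M$, that is $W=H_1(M;R)$, with $t$ acting as conjugation by $\beta_1$. The elements $\beta_i\beta_1^{-1}$ generate $W$ over $R$. We have $\oG=W\rtimes\langle\beta_1\rangle$, and therefore
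\begin{equation}\label{eq:H}
H=[\oG,\oG]=(t-1)W,\qquad W/H=K/[G,G]\cong\Z^{n-1}.
\end{equation}

We say that $\A$ is \emph{a-monodromic over $\Z$} if $t$ acts trivially on $W$, or equivalently if $W\cong(R/(t-1))^{n-1}$. Formula \eqref{eq:H} gives at once the characterization found in \cite[Thms.~6, 10]{SS}:
\begin{center}
\emph{$\A$ is a-monodromic over $\Z$ iff $H=0$, i.e.\ iff $\oG$ is abelian;}\\
\emph{$\A$ is a-monodromic iff $H\otimes\Q=0$.}
\end{center}

Finally, $F$ is the covering of $M$ with group $\psi^{-1}((n+1)\Z)$. Hence
\begin{equation}\label{eq:F}
H_1(F;\Z)\cong W/(t^{n+1}-1)W\ \oplus\ \Z,
\end{equation}
where the monodromy acts as $t$ on the first summand and trivially on the second.

\section{The particular cases}

When $\A$ is defined over the reals, we fix an oriented real line meeting the lines of $\A$ in $n$ distinct points $y_1<\dots<y_n$, and we label the lines accordingly. Let $L$ be its complexification and $O<y_1$ a real base point. We take for $\beta_k$ the meridian which reaches $y_k$ from $O$ through the upper half-plane of $L$. For a double point $P=\ell_i\cap\ell_j$, $i<j$, put
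$$I(P)=\{k:\ i<k<j,\ \ \ell_k\text{ does not separate $P$ from $O$ in }\mathbb R^2\}.$$
These are the labels of the lines in the set $C(P)\cap U(P)$ of \cite{SS}.

\begin{teo}\label{teo:cases}
Each of the following conditions implies that $\A$ is a-monodromic over $\Z$.
\begin{enumerate}
\item[(a)] $\A$ is real and $\Gamma$ has a spanning tree $T$ with this property: by repeatedly deleting a leaf whose label is the largest or the smallest remaining one, $T$ can be reduced to a tree $T'$ all of whose edges $P$ satisfy $I(P)=\emptyset$.
\item[(b)] The pairs $(i,j)$ with $[\beta_i,\beta_j]\in[K,K]$ form a connected graph on $\{1,\dots,n\}$.
\item[(c)] $G=G_1\times G_2$, and both factors contain an element of length one.
\end{enumerate}
\end{teo}

Case (a) is \cite[Thm.~5]{SS}. It contains the good arrangements ($T'$ a single vertex) and the conjugate-free ones ($T'=T$), which are Theorems 3 and 4 there. Case (b) is the theorem on admissible graphs and (c) the one on direct products \cite[Thms.~12, 11]{SS}.

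We use two lemmas.

\begin{lem}\label{lem:trans}
Let $E$ be a group with a homomorphism to $\Z$, called length, whose kernel is abelian. Then commutation is an equivalence relation on the elements of length one.
\end{lem}

\begin{proof}
Let $a,b,c$ have length one and let $b$ commute with $a$ and $c$. Then $b$ commutes with $ab^{-1}$ and $cb^{-1}$. These two have length zero, so they commute with each other. Thus $\langle a,b,c\rangle=\langle b,ab^{-1},cb^{-1}\rangle$ is abelian.
\end{proof}

The second lemma is a classical relation (see \cite{Ra,GS}).

\begin{lem}\label{lem:rel}
Let $\A$ be real and let $P=\ell_i\cap\ell_j$, $i<j$, be a double point. Then $\beta_i$ commutes with $w\beta_jw^{-1}$ for some word $w$ in the $\beta_k$, $k\in I(P)$.
\end{lem}

\begin{proof}
For $k\ne i,j$ let $f_k$ be the real equation of $\ell_k$ with $f_k(P)=1$. On $L$ we have $f_k=s_k(y-y_k)$, and $s_k<0$ exactly when $\ell_k$ does not separate $P$ from $O$.

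For $\tau\ge0$ let $h_\tau$ be the homothety with centre $P$ and ratio $1/(1+\sqrt{-1}\,\tau)$. The points of $L$ which $h_\tau$ sends into the arrangement are
$$y_i,\qquad y_j,\qquad y_k-\sqrt{-1}\,\tau/s_k\quad(k\ne i,j).$$
They move vertically and never collide, so the $h_\tau$ give a homotopy of the inclusion $L\cap M\to M$.

For large $\tau$, $h_\tau$ sends a neighbourhood of the segment $[y_i,y_j]$ into a small ball around $P$. The meridians at the two ends of the segment, joined along it, therefore commute. Carried back to $\tau=0$, the segment becomes an arc which passes below the $y_k$ with $k\in I(P)$ and above the other $y_k$ with $i<k<j$. This arc differs from the one in the upper half-plane by a word in the $\beta_k$, $k\in I(P)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:cases}]
Write $i\sim j$ if $\beta_i$ and $\beta_j$ commute in $\oG$. By lemma \ref{lem:trans} this is an equivalence relation, and we must show that it has only one class. In case (b) this is the hypothesis.

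In case (a), lemma \ref{lem:rel} shows that the vertices of $T'$ are all equivalent. Restore the deleted leaves in reverse order. At each step the labels already present form an interval $J$, contained by induction in one class. The new label is adjacent to $J$, and is joined to a label of $J$ by a double point $P$. Hence $I(P)\subset J$. In $\oG$ the word $w$ then commutes with that one of $\beta_i,\beta_j$ whose label is in $J$. So $[\beta_i,w\beta_jw^{-1}]=1$ gives $i\sim j$, and the new label joins the class.

In case (c), each factor is generated by its elements of length one, since $x=(xa^{1-\psi(x)})a^{\psi(x)-1}$ for any $a$ of length one. Those of $G_1$ commute with those of $G_2$. By lemma \ref{lem:trans} they all commute in $\oG$.
\end{proof}

\section{The general case}

From now on $\A$ is any complex arrangement.

\begin{teo}\label{teo:main}
If $\Gamma$ is connected, then $H$ is finite. In particular $\A$ is a-monodromic, and the monodromy on $H_1(F;\Q)$ is trivial.
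\end{teo}

The connectedness of $\Gamma$ enters only through the next lemma, a group-theoretic form of Bailet's computation with the Aomoto complex \cite{B}.

\begin{lem}\label{lem:nak}
If $\Gamma$ is connected, then $H=(t-1)H$.
\end{lem}

\begin{proof}
In $E=\oG/(t-1)H$ the commutator subgroup $H/(t-1)H$ is central, because it commutes with $W$ and with $\beta_1$. So conjugate elements of $E$ differ by a central element. If $\ell_i\cap\ell_j$ is a double point, then $\beta_i$ commutes with a conjugate of $\beta_j$, hence with $\beta_j$ itself in $E$. By lemma \ref{lem:trans}, $E$ is abelian.
\end{proof}

Now take the closures of the lines in $\PP^2$, and let $m_P$ be the number of them through a point $P$. The line at infinity is not counted. We call $\A$ a \emph{pencil} if $m_P=n$ for some $P$. Put
$$X=\{P\in\C^2:\ m_P\ge6\}\ \cup\ \{P\text{ at infinity}:\ m_P\ge2\}.$$

\begin{lem}\label{lem:count}
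If $\A$ is not a pencil, then $\sum_{P\in X}m_P^2<n^2$.
\end{lem}

\begin{proof}
Let $m=m_{P_0}\geq2$ be the largest multiplicity.

\emph{First suppose $m\ge 2n/3$.} There are $c=n-m\ge1$ lines missing $P_0$, and $m\ge2c$. Let $c_P$ of them pass through $P\in X\setminus\{P_0\}$, so that $m_P\le c_P+1$. If $P\in\C^2$, then $c_P\ge5$ and $m_P^2\le4c_P(c_P-1)$. If $P$ is at infinity, then $c_P\geq1$ and $m_P^2\le4c_P(c_P-1)+4c_P$. Two lines meet once, and each line has one point at infinity. Hence
$$\sum_{P\in X}m_P^2\le m^2+4c(c-1)+4c<m^2+2mc+c^2=n^2.$$

\emph{Now suppose $m<2n/3$}, so that $n>3$. Let $v_1,\dots,v_n\in\C^3$ be the coefficient vectors of homogeneous equations of the lines, scaled to norm one. We claim that $\prod_i|gv_i|$ attains a minimum on $SL_3(\C)$.

For any orthonormal basis $e_1,e_2,e_3$, at most $m$ of the $v_i$ are orthogonal to $e_1$, and at most one is orthogonal to both $e_1$ and $e_2$. By compactness there is $\varepsilon\in(0,1]$, independent of the basis, such that at least $n-m$ of the $v_i$ have projection of norm $\ge\varepsilon$ on $\C e_1$, and at least $n-1$ have projection of norm $\ge\varepsilon$ on $\C e_1+\C e_2$. Apply this to an eigenbasis of $g^*g$. If $\sigma_1\ge\sigma_2\ge\sigma_3$ are the singular values of $g$, with product $1$, we obtain
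$$\prod_i|gv_i|\ \ge\ \varepsilon^n\sigma_1^{n-m}\sigma_2^{m-1}\sigma_3\ =\ \varepsilon^n\Big(\frac{\sigma_1}{\sigma_2}\Big)^{2n/3-m}\Big(\frac{\sigma_2}{\sigma_3}\Big)^{n/3-1}.$$
Both exponents are positive, so the function is proper and the claim follows.

Replace each $v_i$ by $gv_i/|gv_i|$, where $g$ is a minimum point. Differentiating at the minimum gives $\sum_i\langle Sv_i,v_i\rangle=0$ for every traceless Hermitian $S$. This means that $\sum_i v_iv_i^*=\frac n3\,\mathrm{Id}$, and the trace of the square is
$$\sum_{i,j}|\langle v_i,v_j\rangle|^2=n^2/3.$$
The sum of the $v_iv_i^*$ over the lines through $P$ has rank at most $2$ and trace $m_P$, so its square has trace at least $m_P^2/2$. Each pair $i\neq j$ belongs to only one point, hence
$$n^2\ \ge\ 3n+3\sum_{P\in X}\Big(\frac{m_P^2}2-m_P\Big)\ =\ 3n+\sum_{P\in X}m_P^2+\sum_{P\in X}\frac{m_P(m_P-6)}2 .$$
In the last sum the points of $\C^2$ give nonnegative terms. A point at infinity gives at least $-2m_P$, so these points contribute at least $-2n$ altogether. Thus $n^2\ge n+\sum_{P\in X}m_P^2$.
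\end{proof}

We recall the two theorems needed for the next step.

\emph{Riemann existence} \cite[Exp.~XII, \S5]{SGA}. Let $Y$ be a smooth projective surface and $M\subset Y$ the complement of a curve. A connected finite covering of $M$ extends to a finite morphism $\pi:Z\to Y$, with $Z$ an irreducible normal projective surface. By normality, the points over $y\in Y$ correspond to the orbits on the fibre of the \emph{local group} $\pi_1(B\cap M)$, where $B$ is a small ball around $y$. The map $\pi$ is a local isomorphism exactly at the points whose orbit has one element.

\emph{Hodge index} \cite[V.1.9]{Ha}. On a smooth projective surface, two divisors with positive squares have nonzero intersection number. Pulling back to a resolution, the same holds for Cartier divisors on an irreducible normal projective surface.

\begin{prop}\label{prop:five}
Suppose that $\A$ is not a pencil. Let $\mm$ be a maximal ideal of $R$ with $W/\mm W\ne0$. Then $t$ has order at most $5$ in the finite field $k=R/\mm$.
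\end{prop}

\begin{proof}
Assume that the order is at least $6$. Choose an $R$-linear surjection $u:W\to k$, and let $\oG=W\rtimes\langle\beta_1\rangle$ act on $k$ by
$$w\cdot z=z+u(w),\qquad \beta_1\cdot z=tz.$$
The action is transitive. An element of length $a$ acts as $z\mapsto t^az+\mathrm{const}$, so it has exactly one fixed point if $1\le a\le5$.

Let $Y$ be the blow-up of $\PP^2$ at $X$, and let $D$ be the sum of the strict transforms of the $n$ lines. By lemma \ref{lem:count},
$$D^2=n^2-\sum_{P\in X}m_P^2>0.$$

At every $y\in D$ the local group has a central element of length between $1$ and $5$. Indeed, if $y\in\C^2\setminus X$, the scalar rotation has length $m_y\le5$. Otherwise $y$ is a normal crossing of one component of $D$ with an exceptional curve or with the line at infinity, and the local group is abelian and contains a meridian. The whole local group preserves the unique fixed point of this central element. So \emph{each local group along $D$ has exactly one fixed point in $k$}.

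Let $\pi:Z\to Y$ extend the connected covering of $M$ with fibre $k$. Over each $y\in D$ there is exactly one point $s(y)$ at which $\pi$ is a local isomorphism. By uniqueness, $s$ agrees near $y$ with the local inverse of $\pi$. Thus $D_0=s(D)$ is compact and open in $\pi^{-1}(D)$, and
$$\pi^*D=D_0+D_1,$$
where $D_0$ and $D_1$ are Cartier divisors with disjoint supports. The projection formula gives $D_0^2=D_0\cdot\pi^*D=D^2$, while $(\pi^*D)^2=|k|\,D^2$. Therefore
$$D_0^2>0,\qquad D_1^2=(|k|-1)D^2>0,\qquad D_0\cdot D_1=0,$$
which contradicts the index theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:main}]
A pencil with connected graph is a single line or two crossing lines, and then $G$ is abelian. So assume that $\A$ is not a pencil. By \eqref{eq:H}, $H$ is a quotient of $W$, hence finitely generated over $R$. Let $\mathfrak a$ be its annihilator, and let $\Phi=\varphi_1\varphi_2\varphi_3\varphi_4\varphi_5$ be the product of the first five cyclotomic polynomials.

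If a maximal ideal $\mm$ contains $\mathfrak a$, then $H/\mm H\ne0$ by Nakayama's lemma, so $W/\mm W\neq0$. Proposition \ref{prop:five} gives $\Phi\in\mm$. Every radical ideal of $R$ is an intersection of maximal ideals \cite[Thm.~4.19]{E}, so $\Phi^r\in\mathfrak a$ for some $r$.

On the other hand, lemma \ref{lem:nak} and the determinant trick \cite[Cor.~4.7]{E} give $f\in\mathfrak a$ with $f(1)=1$. The values of $\varphi_1,\dots,\varphi_5$ at $1$ are $0,2,3,2,5$. So none of these monic irreducible polynomials divides $f$, and $f$ is prime to $\Phi^r$ in $\Q[t^{\pm1}]$. Hence $\mathfrak a$ contains a nonzero integer as well as $\Phi^r$. It follows that $R/\mathfrak a$ is finite, and so is $H$. The remaining assertions follow from \eqref{eq:H} and \eqref{eq:F}.
\end{proof}

\begin{rmk}
Proposition \ref{prop:five} makes no assumption on $\Gamma$. The argument just given, applied to $W$, shows that a power of $\Phi$ annihilates $H_1(M;\Z[t^{\pm1}])$ whenever $\A$ is not a pencil. This extends the bound of \cite{XYZ} on the orders of the eigenvalues to affine arrangements and to coefficients of any characteristic.
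\end{rmk}

\begin{rmk}
Conjecture 3 of \cite{SS} asks whether $H=0$ whenever $\Gamma$ is connected. We do not prove this beyond the cases of theorem \ref{teo:cases}. By the results above, a counterexample would have $H$ finite, with $t$ acting on each of its composition factors with order $2$, $3$, $4$ or $5$.
\end{rmk}

\end{document}
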